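\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoreme}{Theorem}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\PGL}{\mathrm{PGL}(3;\mathbb{C})}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Nontrivial families without invariant plane curves]{Nontrivial families of rational surface automorphisms without invariant plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi_n$ be the Cremona transformation $(x+y^n,y)$. D\'eserti and Grivaux found linear maps $\varphi$ such that $\varphi\Phi_3$ has no invariant line and lifts to an automorphism of positive entropy. They conjectured that every family $\varphi_s\Phi_n$ of automorphisms of positive entropy is holomorphically trivial. We construct counterexamples for every $n\geq3$, and they have no periodic curve in the plane. Replacing $y^n$ by a polynomial of degree $n$ gives such families with $n-2$ parameters. We also give a necessary and sufficient condition for these maps to lift to automorphisms.
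\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The topological entropy of an automorphism $f$ of a complex projective surface is $\log\lambda(f)$, where the first dynamical degree $\lambda(f)$ is the spectral radius of $f$ on the N\'eron--Severi group \cite{Gr,Yo}. On rational surfaces, examples with $\lambda(f)>1$ are sought among the birational maps of the plane which \emph{lift}, that is, which become automorphisms after finitely many blowups.

Many known examples preserve a cubic curve \cite{Mc,Ue,Bl}. Bedford and Kim found examples without invariant curves \cite{BK1}, and Lesieutre found a continuous family without periodic curves on blowups of twelve points \cite{Le}. Families with arbitrarily many parameters were first obtained in \cite{BK2}. In odd degree $n$ they have $(n-3)/2$ parameters, and they preserve a line and a meromorphic $2$-form. Infinitesimal deformations of several examples are computed in \cite{Gv}.

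D\'eserti and Grivaux \cite{DG} looked for automorphisms in the left $\PGL$-orbit of a fixed birational map. Some orbits contain none of positive entropy \cite{Bl,De}. Their main examples lie in the orbit of
\[
\Phi_n=(xz^{n-1}+y^n:yz^{n-1}:z^n),\qquad n\geq 3.
\]
Their Theorem~2 gives a family $\varphi_\alpha\Phi_3$ of automorphisms of positive entropy with no invariant line. This family is \emph{holomorphically trivial}: its generic members are linearly conjugate. In their introduction they conjecture that the same holds for every family $\varphi_\alpha\Phi_n$ yielding automorphisms of positive entropy. Our first result extends their theorem to all degrees and to all plane curves, and disproves this conjecture.

\begin{theoreme}\label{A}
Let $n\geq3$ and $\ell\geq2$. There is a holomorphic map $s\mapsto\varphi_s$ from a disc to $\PGL$ such that the maps $\varphi_s\Phi_n$ have the following properties.
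\begin{enumerate}
\item[(i)] Each of them lifts to an automorphism of $\PP$ blown up in $6\ell(n-1)+3$ points. Its first dynamical degree is larger than $1$ and is the largest real root of
\[
\chi_{n,\ell}(t)=t^{3\ell}+1-(n-1)(t+t^2)\sum_{j=0}^{\ell-1}t^{3j}.
\]
\item[(ii)] None of them has a periodic curve in $\PP$.
\item[(iii)] No two of them are linearly conjugate, and a birational conjugacy class contains at most countably many of them.
\end{enumerate}
\end{theoreme}

For a polynomial $p$, let $\Phi_p$ be the map $(x+p(y),y)$ of the chart $z=1$, so that $\Phi_n=\Phi_{y^n}$.

\begin{theoreme}\label{B}
For all $n\geq3$ and $\ell\geq2$ there is a holomorphic family of maps $\varphi\Phi_p$ of degree $n$, parameterized by a ball of $\C^{n-2}$, with the properties {\rm(i)}, {\rm(ii)} and {\rm(iii)}.
\end{theoreme}

By (ii), these maps preserve no meromorphic pluricanonical form, even up to a constant factor, since the divisor of such a form on $\PP$ is nonzero. We know of no earlier families with this property and an unbounded number of parameters.

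Let us describe the method. Put $P=(1:0:0)$ and $\Delta=\{z=0\}$. A map $f=\varphi\Phi_p$ with $\deg p=n\geq3$ is indeterminate only at $P$, and it contracts $\Delta$ to $P_0=\varphi(P)$. Its \emph{return time} $k$ is the least $j\geq0$ such that $P_j=f^j(P_0)$ equals $P$. Suppose that $k$ is finite. Then $P_0,\ldots,P_{k-1}$ lie outside $\Delta$, so $u=f^k\varphi$ is a germ of biholomorphism fixing $P$. Let $\ell$ be the period of the direction of $\Delta$ under the differential $Du$ at $P$. If $\ell$ is finite, write in the chart $x=1$
\[
u^\ell(y,z)=\Big(\sum m_{ij}y^iz^j,\ \sum n_{ij}y^iz^j\Big),\qquad n_{10}=0.
\]
Let $\mathcal P=\C[y]/(\C+\C y)$. A nonzero class $\theta\in\mathcal P$ has a degree, which is at least $2$, and we set
\[
T\theta=\frac1{n_{01}}\,\theta\Big(\frac{n_{01}y-m_{01}}{m_{10}}\Big)+(\deg\theta-1)\frac{n_{20}}{m_{10}^2}\,y^2\ \in\mathcal P .
\]
Define $\theta_1=p$, and $\theta_{i+1}=T\theta_i+p$ as long as $\theta_i\neq0$.

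\begin{theoreme}\label{C}
The map $\varphi\Phi_p$ lifts if and only if $k$ and $\ell$ are finite and $\theta_{r+1}=0$ for some $r\geq1$.
\end{theoreme}

The gluing condition of \cite{DG} is the case $\ell=r=1$: the singularity disappears the first time it comes back to $P$. In Theorems \ref{A} and \ref{B} it comes back $\ell$ times, in $\ell$ different directions. Postponing the disappearance of a singularity is known for discrete Painlev\'e equations as \emph{late confinement} \cite{HV,GRWM}, where it is mostly applied to nonautonomous equations.

A second formulation of the conjecture is displayed in \cite[\S3.4]{DG}. There, positive entropy is replaced by the hypotheses $\ell=r=1$ and $(k+1)(2n-1)\geq10$. Our last result decides that formulation, and shows that one parameter is optimal, in a range which contains all the examples $\varphi\Phi_n$, $n\geq3$, of \cite{DG}.

\begin{theoreme}\label{D}
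Let $n\geq3$ and $k\geq1$. Consider the maps $\varphi\Phi_n$ of return time $k$ which lift. If $k\geq3$, keep only those which have an invariant line.
\begin{enumerate}
\item[(i)] Up to linear conjugacy they lie in countably many algebraic curves, so a holomorphic family of them has at most one parameter. Nontrivial families of positive entropy exist for $k=2$ and for every $k>n/2$.
\item[(ii)] Those with $\ell=r=1$ form finitely many linear conjugacy classes if $(n,k)\neq(3,1)$. For $(n,k)=(3,1)$ they contain a nontrivial family, of zero entropy.
\end{enumerate}
\end{theoreme}

So the second formulation is also false as stated. Once $(3,1)$ is excluded, it remains open for maps with $k\geq3$ and no invariant line. For those maps we do not know either whether a family can have more than one parameter.

\section{Algebraic properties of maps contracting one line}

\subsection{Valuations and normal surfaces}\label{normal}
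We identify an irreducible curve on a blowup of $\PP$ with the valuation it defines on $\C(\PP)$. A birational map $g$ acts on these valuations by $(g_*v)(h)=v(h\circ g)$. If $v$ is centered at a point and $\Lambda$ is a curve, $v(\Lambda)$ denotes the value of $v$ on a local equation of $\Lambda$.

We use three classical facts.
\begin{itemize}
\item A curve $D$ with negative definite intersection matrix on a smooth projective surface $X$ can be contracted. This gives a normal compact surface $Y$ \cite{Gra}.
\item Orthogonal projection away from the components of $D$ defines an intersection form on $W=\mathrm{NS}_{\mathbb Q}(X)/\langle\text{components of }D\rangle$. Distinct irreducible curves of $Y$ have nonnegative intersection \cite{Mu}.
\item A bimeromorphic map between normal compact surfaces which induces a bijection between their irreducible curves is an isomorphism. Indeed, both projections of its graph are finite and bimeromorphic. Such a map induces an isomorphism of the minimal resolutions.
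\end{itemize}

\subsection{Lifting and first dynamical degree}
Let $f=\varphi\Phi_p$ and $\Delta'=\varphi(\Delta)$. Then $f$ is an isomorphism from $\PP\setminus\Delta$ to $\PP\setminus\Delta'$. Put $v_j=f^j_*\ord_\Delta$. The next statement is a form of the familiar link between confinement and regularization (see \cite{GRWM}). Computing modulo the periodic exceptional curves follows \cite[\S3]{BK2}.

\begin{pro}\label{conf}
The map $f$ lifts if and only if $v_J$ is a curve of $\PP$ for some $J\geq1$. In that case take $J$ minimal, and let $X$ be the smallest blowup of $\PP$ on which $v_0,\ldots,v_J$ are curves $C_0,\ldots,C_J$. Then:
\begin{itemize}
\item $f$ is an automorphism of $X$, and the $C_j$ are $(-1)$-curves;
\item the union $D$ of the exceptional curves other than $C_1,\ldots,C_{J-1}$ is invariant;
\item the characteristic polynomial of $f_*$ on $W$ is
\begin{equation}\label{chi}
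\chi(t)=t^J-1+\sum_{j=1}^{J-1}\big(v_j(\Delta')-v_j(\Delta)\big)t^j,
\end{equation}
and $\lambda(f)$ is its largest real root.
\end{itemize}
\end{pro}

\begin{proof}
If $f$ lifts to some blowup, all the $v_j$ are curves on it. If they were exceptional for all $j\geq1$, two of them would coincide. Then $v_0=v_i$ for some $i\geq1$, which is absurd.

Conversely, let $J$ be minimal. Then $J\geq2$, the valuations $v_1,\ldots,v_{J-1}$ are distinct, and $v_J=\ord_{\Delta'}$ because $f^{-1}$ contracts only $\Delta'$. By minimality of $X$, no component of $D$ is a $(-1)$-curve. Hence $X$ is the minimal resolution of the surface $Y$ obtained by contracting $D$. The irreducible curves of $Y$ are those of $\PP$ together with $C_1,\ldots,C_{J-1}$, and $f$ permutes them. So $f$ is an automorphism of $Y$ and of $X$, and it preserves $D$. The last exceptional curve of $X$ is one of the $C_j$, and $f(C_j)=C_{j+1}$, so all the $C_j$ are $(-1)$-curves.

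Let $H$ be the class of a generic line. The strict transform of any line $\Lambda$ satisfies
\begin{equation}\label{line}
H=\Lambda+\sum_{j=1}^{J-1}v_j(\Lambda)\,C_j\qquad\text{in }W.
\end{equation}
Taking $\Lambda=\Delta$ shows that $C_0,\ldots,C_{J-1}$ is a basis of $W$. Comparing with $\Lambda=\Delta'$ expresses $C_J$ in this basis and gives \eqref{chi}. The other eigenvalues of $f_*$ are roots of unity. Finally, the spectral radius is an eigenvalue because $f_*$ preserves the nef cone.
\end{proof}

\section{Gluing after several returns}

\subsection{First step: the divisors above $P$}\label{step1}
Put $\rho=x/y$, $\tau=z/y$ and $\eta=y/x$. Let $E$ be the exceptional curve of $\mathrm{Bl}_P\PP$, and let $Q\in E$ be the direction of $\Delta$. Then $(\eta,\tau)$ are local coordinates at $Q$, and $E=\{\eta=0\}$. For $\theta\in\C[y]$ put $\theta^\flat(\tau)=\tau\theta(1/\tau)$, so that
\[
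\Phi_\theta(\rho,\tau)=(\rho+\theta^\flat(\tau),\tau).
\]
Let $v_\theta=(\Phi_\theta)_*\ord_\Delta$. It depends only on the class of $\theta$ in $\mathcal P$, and
\begin{equation}\label{add}
(\Phi_p)_*v_\theta=v_{\theta+p}.
\end{equation}
It is the only valuation for which $\tau$ has value $1$ and $\xi=\rho-\theta^\flat(\tau)$ is a unit with nonconstant residue. This is clear for $\theta=0$, and the general case follows by transport.

If $\deg\theta=d+1\geq2$, then $v_\theta$ is centered at $Q$. It has value $d$ on $E$ and on every line of $\PP$ through $P$ except $\Delta$, where it has value $d+1$. In the expansion of $\eta=1/(\theta^\flat(\tau)+\xi)$ in powers of $\tau$, the variable $\xi$ first occurs in the coefficient of $\tau^{2d}$. So $v_\theta$ is reached from $\mathrm{Bl}_P\PP$ by $2d$ blowups along the smooth germ $\eta=1/\theta^\flat(\tau)$.

Near $E\setminus\{Q\}$ we use the coordinates $(1/x,y)$ of the chart $z=1$. There $\Phi_p$ fixes $y$ and divides $1/x$ by $1+p(y)/x$. Therefore \emph{$\Phi_p$ is a local biholomorphism at each point of $E\setminus\{Q\}$, fixes this point, and has the identity as differential there.}

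\subsection{Second step: the return map}
Assume that $k$ and $\ell$ are finite, and put $\widetilde u=(u\Phi_p)^{\ell-1}u$. The points $u^j(Q)$, $0<j<\ell$, are different from $Q$. By \S\ref{step1}, $\widetilde u$ is a germ of biholomorphism of $\mathrm{Bl}_P\PP$ at $Q$, and it agrees with $u^\ell$ modulo $\eta^2$.

\begin{lem}\label{transport}
Let $\theta\in\mathcal P$ be nonzero. If $T\theta\neq0$, then $\widetilde u_*v_\theta=v_{T\theta}$. If $T\theta=0$, then $\widetilde u_*v_\theta$ is obtained by three successive blowups on $\Delta$, starting at $P$.
\end{lem}

\begin{proof}
Let $L(x:y:z)=(x:m_{10}y+m_{01}z:n_{01}z)$. This map preserves $\Delta$ and conjugates $\Phi_\theta$ to $\Phi_{U\theta}$, where $U\theta$ is the first term in the definition of $T\theta$. Hence $L_*v_\theta=v_{U\theta}$. Put $d=\deg\theta-1$, $c=n_{20}/n_{01}$ and $h=L^{-1}\widetilde u$. Since $T\theta=U(\theta+dcy^2)$, it is enough to prove the statement for $h$, with $\theta+dcy^2$ in place of $T\theta$.

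Denote composition with $h$ by a prime. There are functions $g_1,g_2,g_3$, regular at $Q$, such that
\[
\rho'=\rho+g_1,\qquad \tau'=\tau+c\eta+g_2\,\eta\tau+g_3\,\eta^2 .
\]
Let $b$ be the leading coefficient of $\theta$.

Suppose first that $d\geq2$. We expand in $\C(\xi)((\tau))$ and write $*$ for any complex constant. As $2d\geq d+2$, we have
\[
\eta=b^{-1}\tau^d+*\,\tau^{d+1}+O(\tau^{d+2}),\qquad
\tau'-\tau=cb^{-1}\tau^d+*\,\tau^{d+1}+O(\tau^{d+2}).
\]
The term of order $j$ in Taylor's formula for $\theta^\flat(\tau')$ has value at least $j(d-1)-d$. This is nonnegative for $j=2$ and positive for $j\geq3$. Hence
\[
\theta^\flat(\tau')=\theta^\flat(\tau)-\frac{dc}{\tau}+*+O(\tau),\qquad
\frac1{\tau'}=\frac1\tau+*+O(\tau).
\]
It follows that $\rho'-\theta^\flat(\tau')-dc/\tau'=\xi+*+O(\tau)$. Since $\tau'$ has value $1$ and $(y^2)^\flat=1/\tau$, we get $h_*v_\theta=v_{\theta+dcy^2}$.

Suppose now that $d=1$, and take $\theta=by^2$. Then $\tau/\eta=b+\xi\tau$. So $v_\theta$ is obtained by blowing up $Q$ and then the point $\tau/\eta=b$ of the new exceptional curve. The map $h$ sends this point to $\tau/\eta=b+c$, which lies on the strict transform of $\Delta$ exactly when $b+c=0$.
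\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We apply Proposition \ref{conf}, starting from $v_1=\varphi_*v_p$. If $k$ is infinite, each $v_{j+1}$ is centered at the point $P_j$, and $f$ does not lift. Suppose that $k$ is finite and $\ell$ is infinite. As $f^{k+1}=u\Phi_p$, the valuation $v_{j(k+1)}$ is centered at $u^j(Q)\in E\setminus\{Q\}$ for all $j\geq1$. The intermediate valuations are centered at $P_0,\ldots,P_{k-1}$, so again $f$ does not lift.

Assume that both are finite, and put $N=(k+1)\ell$. Suppose that $v_{(i-1)N+1}=\varphi_*v_{\theta_i}$ with $\theta_i\neq0$. In the same way, the $v_j$ with $(i-1)N<j\leq iN$ are centered at points, and $v_{iN}=\widetilde u_*v_{\theta_i}$. If $T\theta_i\neq0$, Lemma \ref{transport} and \eqref{add} give $v_{iN+1}=\varphi_*v_{\theta_{i+1}}$. This is a curve of $\PP$ exactly when $\theta_{i+1}=0$. By induction, the theorem holds when no $T\theta_i$ vanishes, and then $J=rN+1$.

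Otherwise, let $i$ be the first index with $T\theta_i=0$. Then $\theta_{i+1}=\theta_1$, so the sequence is periodic and never vanishes. If $f$ lifted, $v_{iN}$ would be a curve on the surface $X$ of Proposition \ref{conf}. Lemma \ref{transport} would then give $C_0^2\leq-2$, a contradiction.
\end{proof}

\begin{cor}\label{cons}
If $f$ lifts, then $\varepsilon=n_{01}^{n-1}/m_{10}^n$ satisfies $1+\varepsilon+\cdots+\varepsilon^r=0$. In particular, $\varepsilon$ is a root of unity different from $1$. If moreover $k\geq1$, then, with $N=(k+1)\ell$ and $d_i=\deg\theta_i-1$,
\begin{equation}\label{chi2}
\chi(t)=t^{rN+1}-1+\sum_{i=1}^r t^{(i-1)N}\Big(t-t^N+d_i\,(t-t^{k+1})\sum_{j=0}^{\ell-1}t^{j(k+1)}\Big).
\end{equation}
\end{cor}

\begin{proof}
The first assertion is the vanishing of the coefficient of $y^n$ in $\theta_{r+1}$.

Among $P_0,\ldots,P_k$, only $P_0$ lies on $\Delta'$ and only $P_k$ lies on $\Delta$. Consider the valuations with indices from $(i-1)N+1$ to $iN$. Those centered at $P_0$ have the directions $\varphi(u^jQ)$, and those centered at $P$ have the directions $u^{j+1}Q$, where $0\leq j<\ell$. Each has value $d_i$ on a line through its center with another direction. The two remaining values are $v_{(i-1)N+1}(\Delta')=\deg\theta_i$ and $v_{iN}(\Delta)=\deg T\theta_i$. Both are equal to $d_i+1$, and we conclude by \eqref{chi}.
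\end{proof}

\begin{rem}
For $p=y^n$, the last exceptional curves of the infinitely near points $\widehat\xi_2$ and $\widehat\xi_1$ of \cite[Prop.~2.1]{DG} are $v_p$ and $v_{-p}$. Thus $u(\widehat\xi_2)=\widehat\xi_1$ means $\ell=r=1$. Expanding $Tp=-p$ gives back the conditions of \cite[Prop.~2.3]{DG}.
\end{rem}

\section{Families with no periodic curve in the plane}

\subsection{A normal form for return time two}
In this section we use the coordinates $(x:y:w)$, where $w=z-y$. For $a\in\C^*$ and a polynomial $p$ of degree $n$ with $p(0)=p(1)=0$, put $\psi_a=(y:w:ax)$ and
\[
f_{a,p}=\psi_a\Phi_p=\big(y:w:a(x+G(y,w))\big),\qquad G(y,w)=(y+w)\,p\Big(\frac y{y+w}\Big).
\]
Then $\Delta=\{y+w=0\}$, $\Delta'=\{x+y=0\}$, $P_0=(0:0:1)$, $P_1=(0:1:0)$ and $P_2=P$. For $s\in\C$ put
\[
q_s(y)=(y+s)^n-s^n-\big((1+s)^n-s^n\big)y .
\]

\begin{lem}\label{nf}
Distinct pairs $(a,p)$ give maps which are not linearly conjugate. Up to linear conjugacy, the maps $\varphi\Phi_n$ with $k=2$ and $P,P_0,P_1$ not aligned are the maps $f_{a,\kappa q_s}$, where $a,\kappa\in\C^*$ and $s\in\C$. One can choose $\varphi$ holomorphically in $(a,\kappa,s)$.
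\end{lem}

\begin{proof}
A linear conjugacy fixes $P,P_0,P_1$ and preserves $\Delta$ and $\Delta'$, so it is the identity.

Given $\varphi\Phi_n$ as in the statement, choose coordinates in which these three points and two lines are as above. The change of coordinates preserves $P$ and $\Delta$, so it turns $\Phi_n$ into some $\Phi_{\kappa(y+s)^n}$. The map becomes $\psi\Phi_{\kappa q_s}$ with $\psi$ linear. As $\Phi_{\kappa q_s}$ fixes $P_0$ and $P_1$, the map $\psi$ permutes $P,P_0,P_1$ cyclically. It also sends $\Delta$ to $\Delta'$, so $\psi=\psi_a$ for some $a$.

Conversely, $\Phi_{\kappa q_s}=M_1\Phi_nM_2$, where $M_2(x,y)=(x/\kappa,y+s)$ and $M_1$ is affine and holomorphic in $(\kappa,s)$. We take $\varphi=M_2\psi_aM_1$.
\end{proof}

In the chart $x=1$, the germ $u=f_{a,p}^2\psi_a$ is a composition of two shears. It sends $(y,w)$ to $(\bar y,\bar w)$, where
\begin{align*}
\bar y&=y+G(w,a)=y+\alpha w+Aw^2+O(w^3),\\
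\bar w&=w+aG(1,\bar y)=w+\beta\bar y+B\bar y^2+O(\bar y^3),
\end{align*}
and
\begin{equation}\label{coef}
\alpha=p'(0),\qquad\beta=-ap'(1),\qquad A=\frac{p''(0)}{2a},\qquad B=\frac{ap''(1)}2 .
\end{equation}
So $Du$ has determinant $1$ and trace $2+\alpha\beta$. Because the determinant is constant, a single equation is enough to make $Du$ of finite order. This is what leaves room for a parameter.

The direction of $\Delta$ is $(1,-1)$. Put $(y_j,w_j)=Du^j(1,-1)$.

\begin{lem}\label{jet}
If $\ell$ is finite, then $\displaystyle m_{10}\,n_{20}=B\sum_{j=1}^{\ell}y_j^3-A\sum_{j=0}^{\ell-1}w_j^3$.
\end{lem}

\begin{proof}
Let $K$ be the value at $(1,-1)$ of the quadratic part of $u^\ell$. As $z=y+w$, the sum of the coordinates of $K$ is $n_{20}$. Since $(y_\ell,w_\ell)=m_{10}(1,-1)$, the left-hand side is $\det\big((y_\ell,w_\ell),K\big)$.

The vector $K$ is the sum of the quadratic terms created by the $2\ell$ shears, each transported by the linear parts of the later shears. These linear parts have determinant $1$. The contributions to the determinant are therefore
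\[
\det\big((y_{j+1},w_j),(Aw_j^2,0)\big)=-Aw_j^3,\qquad
\det\big((y_{j+1},w_{j+1}),(0,By_{j+1}^2)\big)=By_{j+1}^3,
\]
for $0\leq j<\ell$.
\end{proof}

\subsection{Construction of the families}
Fix $\ell\geq2$ and $\zeta\neq-1$ with $\zeta^\ell=-1$, and put $\sigma=2-\zeta-\zeta^{-1}\neq0$. We impose $\alpha\beta=-\sigma$, that is,
\begin{equation}\label{eq1}
a\,p'(0)\,p'(1)=\sigma .
\end{equation}
Then $Du$ has the distinct eigenvalues $\zeta^{\pm1}$, so $Du^\ell=-\Id$. We have
\[
y_0=1,\qquad y_1=1-\alpha,\qquad y_{j+1}=(2-\sigma)y_j-y_{j-1},\qquad w_j=\frac{y_{j+1}-y_j}{\alpha}.
\]
Hence $S(\alpha)=\sum_{j=1}^\ell y_j^3$ is a polynomial in $\alpha$, and $R(\alpha)=\sum_{j=0}^{\ell-1}w_j^3$ is a Laurent polynomial. The direction of $\Delta$ can be fixed by $Du$ only if $\alpha=1-\zeta^{\pm1}$. For these values $y_j=\zeta^{\pm j}$, and as $\zeta^{3\ell}=-1$ we get
\begin{equation}\label{Snz}
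S(1-\zeta^{\pm1})=\sum_{j=1}^\ell\zeta^{\pm3j}\neq0 .
\end{equation}
By \eqref{coef} and \eqref{eq1}, the right-hand side in Lemma \ref{jet} vanishes if and only if
\begin{equation}\label{eq2}
p''(0)\,p'(0)^2p'(1)^2\,R(\alpha)=\sigma^2p''(1)\,S(\alpha),\qquad\alpha=p'(0).
\end{equation}

\begin{pro}\label{lifts}
Let $\zeta=e^{\mathrm i\pi/\ell}$. If \eqref{eq1} and \eqref{eq2} hold and $\alpha\neq1-\zeta^{\pm1}$, then $f_{a,p}$ has property {\rm(i)} of Theorem \ref{A}.
\end{pro}

\begin{proof}
The map $Du$ acts on $E$ with order $\ell$ and does not fix $Q$, so $Q$ has period $\ell$. We have $m_{10}=n_{01}=-1$ and $m_{01}=n_{20}=0$. Thus $T\theta=-\theta$ and $\theta_2=0$, and the map lifts by Theorem \ref{C}.

Above each of $P_0,P_1,P_2$ lie $\ell$ of the valuations $v_1,\ldots,v_{3\ell}$, in distinct directions. By \S\ref{step1}, each of them needs $2n-2$ blowups after the first one. This makes $3(1+\ell(2n-2))$ blowups in all. Formula \eqref{chi2} with $k=2$ and $r=1$ gives $\chi=(t-1)\chi_{n,\ell}$. Finally $\chi_{n,\ell}(1)=2-2\ell(n-1)<0$, so there is a root larger than $1$.
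\end{proof}

\begin{lem}\label{root}
For $\zeta=e^{\mathrm i\pi/\ell}$, the polynomial $S$ has a simple root $\alpha_0\notin\{0,1-\zeta,1-\zeta^{-1}\}$.
\end{lem}

\begin{proof}
Put $\omega=\pi/\ell$. Solving the recurrence gives $y_j=b_j-\alpha c_j$, where
\[
b_j=\frac{\cos((j-\frac12)\omega)}{\cos(\omega/2)},\qquad c_j=\frac{\sin j\omega}{\sin\omega}.
\]
Since $b_{\ell+1-j}=-b_j$, we have $S(0)=0$. Also $c_j\geq0$ for $1\leq j\leq\ell$, and $b_1=c_1=1$. So $S$ is a real cubic, decreasing on $\mathbb R$, with $S'(0)<0$. Its two other roots are therefore nonreal and conjugate, hence simple. We conclude by \eqref{Snz}.
\end{proof}

\subsection{Periodic curves and conjugacy}

\begin{pro}\label{nocurve}
Under the hypotheses of Proposition \ref{lifts}, the irreducible periodic curves of $f=f_{a,p}$ on $X$ are exactly the components of $D$.
\end{pro}

\begin{proof}
We first show that a root of unity $t$ with $\chi_{n,\ell}(t)=0$ equals $-1$. Put $\Sigma=\sum_{j<\ell}t^{3j}$, so that
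\[
t^{3\ell}+1=(n-1)(t+t^2)\Sigma .
\]
If $t^{3\ell}=1$, then $\Sigma\in\{0,\ell\}$, so $(n-1)\ell$ divides $2$, which is false. Hence the algebraic integer $(t^{3\ell}+1)/(n-1)$ has all its conjugates of modulus less than $1$, and it vanishes. So $t^{3\ell}=-1$ and $\Sigma\neq0$, which forces $t=-1$. As $\chi=(t-1)\chi_{n,\ell}$, every periodic class in $W$ is fixed by $f_*^2$.

Suppose that some irreducible periodic curve is not contained in $D$, and let $\Gamma$ be the sum of the curves in its orbit. The $C_j$ are not periodic, because they span $W$ and $\lambda(f)>1$. So $\Gamma$ is the strict transform of a plane curve, and $\Gamma\cdot H>0$. By invariance, the number $\gamma=\Gamma\cdot C_j$, computed in $W$, does not depend on $j$. Formula \eqref{line} for $\Delta$ gives
\[
\Gamma\cdot H=\gamma\,\big(2+\ell(n-1)\big),
\]
so $\gamma>0$. The line $\Lambda=\{w=0\}$ contains $P$ and $P_1$. Thus $2\ell$ of the numbers $v_j(\Lambda)$ are at least $n-1$, and \eqref{line} gives
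\[
\Gamma\cdot\Lambda\leq\gamma\,\big(2-\ell(n-1)\big)<0 .
\]
It follows that $\Lambda$ is a component of $\Gamma$ and that $\Lambda^2<0$ in $W$. Its class is periodic, so $\Lambda\cdot f^2(\Lambda)=\Lambda^2<0$, and therefore $f^2(\Lambda)=\Lambda$. But $f$ sends $\{w=0\}$ to $\{y=0\}$, and $\{y=0\}$ to $\{x=0\}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Take $\zeta=e^{\mathrm i\pi/\ell}$. Let $V\simeq\C^{n-1}$ be the space of polynomials of degree at most $n$ which vanish at $0$ and $1$. The polynomial $p_*=\alpha_0(y-y^n)=-\alpha_0q_0$ satisfies
\[
p_*'(0)=\alpha_0,\qquad p_*''(0)=0,\qquad p_*'(1)\,p_*''(1)\neq0 .
\]
For $p=\kappa p_*$, equation \eqref{eq2} reduces to $\kappa S(\kappa\alpha_0)=0$, which has a simple root at $\kappa=1$. By the implicit function theorem, the solutions of \eqref{eq2} near $p_*$ form a smooth hypersurface $Z\subset V$, of dimension $n-2$. Moreover there is a holomorphic function $\kappa(s)$ near $0$ such that $\kappa(0)=-\alpha_0$ and $\kappa(s)q_s\in Z$. The polynomials $\kappa(s)q_s$ are pairwise distinct, since $-s$ is the only root of $q_s''$.

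Shrink $Z$, and define $a$ by \eqref{eq1}. The maps $f_{a,p}$, $p\in Z$, satisfy (i) and (ii) by Propositions \ref{lifts} and \ref{nocurve}. No two of them are linearly conjugate, by Lemma \ref{nf}.

Let $g\colon X\dashrightarrow X'$ be a birational conjugacy between two of these automorphisms, $f$ and $f'$. The curves contracted by $g$ or by $g^{-1}$ form finite invariant sets. So $g$ induces a bijection between the nonperiodic irreducible curves of $X$ and those of $X'$. By Proposition \ref{nocurve}, these are the curves of $Y$ and of $Y'$. By \S\ref{normal}, $g$ is an isomorphism. The class $g^*H'\in\mathrm{Pic}(X)$ determines the morphism $X\to X'\to\PP$ up to $\PGL$, and hence determines $f'$ up to linear conjugacy. As $\mathrm{Pic}(X)$ is countable, (iii) follows.

This proves Theorem \ref{B}. Restricting to $p=\kappa(s)q_s$ and applying Lemma \ref{nf} gives Theorem \ref{A}.
\end{proof}

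\begin{eg}
For $\ell=2$, put $p=\alpha q_s/q_s'(0)$. Equation \eqref{eq2} becomes
\[
s^{n-2}q_s'(1)^2\,(3\alpha^2-6\alpha+4)=2(1+s)^{n-2}q_s'(0)^2\,(\alpha^2-3\alpha+3).
\]
For $n=3$ we have $q_s=y(y-1)(y+3s+1)$, and the family is parameterized by an open subset of the curve
\[
s(3s+2)^2(3\alpha^2-6\alpha+4)=2(s+1)(3s+1)^2(\alpha^2-3\alpha+3).
\]
These automorphisms live on $\PP$ blown up in $27$ points. For comparison, the map of \cite[Thm.~2]{DG} is $f_{1,p}$ with $p=2y(y-1)(2y-1)$, and it has $\ell=1$.
\end{eg}

\section{The number of parameters}

We now prove Theorem \ref{D}. Suppose that $k=1$, or that $k=2$ and $P,P_0,P_1$ are aligned. Then the line $PP_0$ is invariant: $\Phi_n$ preserves it, and $\varphi$ sends its points $P$ and $\Phi_n(P_0)$ into it. By Lemma \ref{nf}, it is therefore enough to treat the maps $f_{a,\kappa q_s}$ and the maps with an invariant line.

\subsection{Return time two}
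Assume that $f_{a,\kappa q_s}$ lifts. Since $m_{10}n_{01}=1$, we have $\varepsilon=m_{10}^{1-2n}$. By Corollary \ref{cons}, the eigenvalues $\zeta^{\pm1}$ of $Du$ are roots of unity different from $1$. Fix $\zeta$. Then $\alpha\beta=-\sigma$ with $\sigma=2-\zeta-\zeta^{-1}\neq0$, and the map is determined by $(\alpha,s)$ through
\begin{equation}\label{ka}
\kappa=\frac{\alpha}{q_s'(0)},\qquad a=-\frac{\beta}{\kappa\,q_s'(1)} .
\end{equation}

If $\ell=1$, then $\alpha=1-\zeta^{\pm1}$ and only $s$ can vary.

If $\ell\geq2$, then $Du^\ell$ is scalar, and it equals $-\Id$ because $\varepsilon\neq1$. So $T\theta=-\theta+(\deg\theta-1)n_{20}y^2$. If $n_{20}$ were nonzero, induction would give
\[
\theta_{2i}=\big(1+i(n-2)\big)n_{20}\,y^2,\qquad\theta_{2i+1}=p-i(n-2)n_{20}\,y^2,
\]
and the sequence would never vanish. Hence $n_{20}=0$, and \eqref{eq2} reads
\[
s^{n-2}q_s'(1)^2\,\alpha^4R(\alpha)=\sigma^2(1+s)^{n-2}q_s'(0)^2\,S(\alpha).
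\]
By \eqref{Snz}, this equation fails at $(\alpha,s)=(1-\zeta,0)$. So $(\alpha,s)$ lies on an algebraic curve. This proves the bound in (i) for these maps, and Theorem \ref{A} shows that it is attained.

For (ii), let $\ell=r=1$. Then $m_{10}^{2n-1}=-1$, and $m_{10}$ determines $\alpha=1-m_{10}\neq0$ and $\beta\neq0$. Fix it. As $m_{01}=\alpha$, the equation $Tp+p=0$ is
\[
\kappa\big((y+s)^n-(y+\tilde s)^n\big)+(n-1)\frac{n_{20}}{m_{10}^2}\,y^2=0\quad\text{in }\mathcal P,
\qquad \tilde s=\frac{m_{10}s-\alpha}{n_{01}}.
\]
If $n\geq4$, it forces $\tilde s=s$, which holds for at most one $s$. If $n=3$, Lemma \ref{jet} turns it into
\[
3\kappa(s-\tilde s)+2m_{10}^{-3}A+2B=0 .
\]
Here \eqref{coef} and \eqref{ka} give
\[
\kappa=-\frac{\alpha}{3s+1},\qquad A=-\frac{3s(3s+2)\kappa^2}{\beta},\qquad B=-\frac{3\beta(1+s)}{3s+2}.
\]
The left-hand side is a rational function of $s$ with a double pole at $-1/3$, so it has finitely many zeros. This proves (ii) for these maps.

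\subsection{Maps with an invariant line}
An invariant line $\Lambda$ passes through $P$, since $\Phi_n(\Lambda)$ must be a line. Translate $y$ so that $\Lambda=\{y=0\}$. Then $\varphi$ is affine in the coordinates $(\rho,\tau)$. Since $P\notin\Delta'$, we can replace $\rho$ by $\tau\circ\varphi^{-1}$. We absorb the affine part of $p^\flat$ into $\varphi$, and we make $p$ monic by a homothety. This gives $f=\varphi\Phi_p$ with
\[
\varphi\binom\rho\tau=M\binom\rho\tau+\binom0e,\qquad
M=\begin{pmatrix}0&1\\-\delta&c\end{pmatrix},\qquad
p=\sum_{i=2}^np_iy^i,\quad p_i=\binom ni s^{n-i}.
\]
A linear conjugacy between two such maps preserves $\Delta=\{\tau=0\}$, $\Delta'=\{\rho=0\}$ and the line $PP_0$. As $\rho\circ f=\tau$, it is a homothety. Thus \emph{$s^n$ is an invariant of linear conjugacy}.

The map $\Phi_p$ is tangent to the identity along $\Lambda\setminus\{P\}$. Hence $k+1$ is the order of $M$ in $\mathrm{PGL}(2;\C)$, and $u$ has the same differential at $P$ as $\varphi^{k+1}$. Write
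\[
\varphi^{k+1}(\rho,\tau)=(\mu\rho+e_1,\mu\tau+e_2),\qquad\text{so that}\qquad Du(y,z)=(y/\mu,\ z+e_2y/\mu).
\]
Assume that $f$ lifts. If $e_2\neq0$, a power of $Du$ which preserves $\{z=0\}$ is the identity, and this contradicts $\varepsilon\neq1$. So $e_2=0$ and $\ell=1$, and $\varepsilon=\mu^n$ is a root of unity different from $1$. The unique fixed point of $\varphi^{k+1}$ in $\C^2$ lies on $\{\tau=0\}$ and is fixed by $\varphi$, so $e=0$. Since $M^{k+1}=\mu\,\Id$, the matrix $M$ belongs to a countable set. Only $s$ can vary, which proves the bound in (i).

Next we compute $T$ whenever $e=0$ and $M$ has projective order $k+1$. Let $z_j$ be the second coordinate of $M^j\binom10$. In homogeneous coordinates, $\Phi_p$ adds $p_2y^2/z+O(y^3)$ to $x$. Following the point $(1:y:0)$ under $u=f^k\varphi$, we obtain
\[
n_{20}=\frac{p_2}{\mu}\sum_{j=1}^k\frac{z_{k+1-j}}{z_j}.
\]
The number $z_j$ is proportional to the difference of the $j$-th powers of the two eigenvalues of $M$. Hence $z_{k+1-j}=\mu z_{-j}=-\mu\delta^{-j}z_j$. Using $\mu^2=\delta^{k+1}$, we get
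\begin{equation}\label{Tline}
T\theta=\theta(\mu y)-(\deg\theta-1)\,p_2\,(\delta+\cdots+\delta^k)\,y^2 .
\end{equation}

\smallskip\noindent\emph{Families with $k>n/2$.} Take $e=0$, $\mu=\exp(\mathrm i\pi/k)$, $\delta=\mu^2$ and $c=2\mu\cos\frac\pi{k+1}$. The eigenvalues of $M$ are $\mu\exp(\pm\frac{\mathrm i\pi}{k+1})$, so $M$ has projective order $k+1$ and $M^{k+1}=\mu\,\Id$. As $k\geq2$, we have $\delta+\cdots+\delta^k=0$, and $T\theta=\theta(\mu y)$. Since $n<2k$, the sum $\sum_{i=0}^{2k-1}p(\mu^iy)$ vanishes. By Theorem \ref{C}, $f$ lifts for every $s$. By \eqref{chi2}, $\chi(1)=0$ and
\[
\chi'(1)=r(k+1)+1-k\sum_{i=1}^r\deg\theta_i\leq r(k+1)+1-k(2r+1)=(r+1)(1-k)<0 .
\]
So $\lambda(f)>1$. The family is nontrivial because $s^n$ is an invariant. This completes the proof of (i).

\smallskip\noindent\emph{The case $r=1$.} Here $\mu^n=-1$, which leaves finitely many matrices $M$. It remains to see when $s$ can be nonzero.

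If $n\geq4$, the coefficient of $y^{n-1}$ in $Tp+p$ is $ns(1+\mu^{n-1})=ns(1-\mu^{-1})$. So $s=0$.

If $n=3$ and $s\neq0$, then \eqref{Tline} gives
\[
1+\mu^2=2(\delta+\cdots+\delta^k).
\]
If $\mu\neq-1$, then $1+\mu^2=\mu$, which is not twice an algebraic integer. So $\mu=-1$, $\delta^{k+1}=1$ and $\delta+\cdots+\delta^k=1$. This sum equals $-1$ when $\delta\neq1$ and equals $k$ when $\delta=1$. Therefore $\delta=k=1$ and $c=0$.

Conversely, for these values \eqref{Tline} gives $Tp+p=0$ for all $s$. We obtain the nontrivial family
\[
(\rho,\tau)\mapsto\Big(\tau,\,-\rho-\frac{3s}\tau-\frac1{\tau^2}\Big),\qquad s\in\C .
\]
These are classical integrable maps of the type studied in \cite{QRT}. They satisfy $\ell=r=1$ and $(k+1)(2n-1)=10$. Their entropy is zero, since \eqref{chi2} gives $\chi=(t-1)^3$. This completes the proof of Theorem \ref{D}.\qed

\end{document}
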